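\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bn}{\operatorname{bn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Failover Routing via Spliced Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much must a packet remember in order to find its way around failed
links? Routers have fixed tables and see only the state of their own
links, and the packet has to arrive whenever its source and destination
are still connected. We prove that to survive $f$ link failures in an
arbitrary undirected network, $\Theta(\log f)$ rewritable header bits are
necessary and sufficient, whatever the number $n$ of vertices. Earlier
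schemes for general graphs use $\Omega(\log n)$ bits already for three
failures, and in directed graphs $\Omega(f\log(n/f))$ bits are needed. Our
packet travels along a precomputed family of cycles and changes cycles only
next to a failed link. The main structural step is that a graph covered by
minimal $s$--$t$ separators of size at most $k$ has a cycle basis that
uses each edge $k^{O(1)}$ times.

The same method gives a scalable scheme. With polylogarithmic tables per
link, built without knowing $f$, and a header of $O(\log f+\log\log n)$
bits, every packet that can be delivered is delivered, with stretch
polynomial in $f$ and $\log n$.
\end{abstract}

\section{Introduction}

When a link fails, recomputing routes takes time. One would like the
routes for the damaged network to be present in the tables already, so
that packets keep arriving in the meantime.

Goyal, Rademacher and Vempala \cite{GRV} asked whether a routing scheme can
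be scalable and still come close to the fault tolerance and congestion of
the network it runs on. They studied \emph{splicers}, unions of a few
spanning trees between which a packet may switch, and showed that for
bounded-degree graphs and random graphs such a union inherits much of the
expansion of the graph. This says that good paths survive. It leaves open
how a packet is to find one, when neither it nor the routers know where
the failures are.

That question is the subject of \emph{local failover routing}
\cite{Feigenbaum,Chiesa}. Each vertex of a graph $G$ has a forwarding rule,
fixed before anything fails. The rule sees the source $s$ and destination
$t$ of the packet, which are read-only, the link on which the packet came
in, the set of dead links at this vertex, and a rewritable \emph{header}
of $h$ bits, initially zero. It outputs a live link and a new header.
Routers keep no state, and the failures do not change while the packet
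travels. A scheme is \emph{$f$-resilient} if, for every set $F$ of at most
$f$ failed links, the packet reaches $t$ whenever $s$ and $t$ are connected
in $G-F$. Such a scheme is exactly as reliable as the graph, up to $f$
failures.

With no header, two failures can be survived and three cannot \cite{DFS}.
The natural remedy is to write down the failures that the packet meets,
but naming even one link takes $\log n$ bits. We show that the packet does
not need to name any.

\subsection{Our results}

Our main result is that the header need not grow with the network.

\begin{theorem}\label{thm:upper}
For every $f\ge2$, every undirected graph has an $f$-resilient scheme with
a header of $O(\log f)$ bits. If vertices may fail as well as links, with
at most $f$ failures in all, then $O(f)$ bits suffice.
\end{theorem}

For link failures this is best possible up to the constant.

\begin{theorem}\label{thm:lower}
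For every $f\ge 2$ there is a graph with vertices $s,t$ on which every
$f$-resilient scheme needs $\frac1{10}\log_2 f-O(1)$ header bits. Moreover,
for infinitely many $n$ there is an $n$-vertex graph on which surviving
every set of link failures that leaves $s$ and $t$ connected needs
$\Omega(\log\log n)$ bits.
\end{theorem}

Theorem~\ref{thm:upper} rests on a statement about cycle spaces. The
\emph{basis number} $\bn(H)$ is the least $b$ such that the cycle space of
$H$ is generated by a family of cycles that uses each edge at most $b$
times.

\begin{theorem}\label{thm:basis}
Let $k\ge2$, and let $H$ be a connected graph in which every vertex other
than $s$ and $t$ belongs to an inclusion-minimal $s$--$t$ vertex separator
of size at most $k$. Then $\bn(H)=O(k^5\log^2k)$.
\end{theorem}

The tables in Theorem~\ref{thm:upper} have separate entries for each pair
$(s,t)$, as the model allows. We turn next to small tables and short
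routes. Here, as usual in compact routing, the designer assigns each
destination a read-only address.

\begin{theorem}\label{thm:compact}
Let $G$ be an $n$-vertex graph with edge lengths in $[1,n^{O(1)}]$. There
is a scheme with $O(\deg(v)\log^6n)$ table bits at each vertex $v$ and
addresses of $O(\log^2n)$ bits, which does not look at the source and has
the following property for all $f\ge2$ simultaneously. If a set $F$ of at
most $f$ links fails and $s,t$ are connected in $G-F$, then the packet
reaches $t$, and
\begin{enumerate}
\item its header never exceeds $O(\log f+\log\log n)$ bits;
\item its route has length at most $(f\log n)^{O(1)}\dist_{G-F}(s,t)$;
\item it crosses each link at most $(f\log n)^{O(1)}$ times.
\end{enumerate}
\end{theorem}

The last item controls congestion. Suppose that packets are first routed
on paths of $G$ with congestion $c$, for instance by R\"acke's oblivious
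routing \cite{Racke}, and that a packet is handed to this scheme when its
next link is dead. At most $fc$ packets are handed over, so the congestion
rises only to $(f\log n)^{O(1)}c$. Thus the question of \cite{GRV} has a
positive answer in every graph, with no loss in fault tolerance and a loss
of $(f\log n)^{O(1)}$ in congestion.

\subsection{Related work}

Feigenbaum et al.\ \cite{Feigenbaum} showed that without a header one
cannot survive all failures that leave the network connected. Dai, Foerster
and Schmid \cite{DFS} located the threshold between two and three failures.
Chiesa et al.\ \cite{Chiesa} showed that three header bits survive $k-1$
failures in a $k$-edge-connected graph. Their scheme uses $k$ disjoint
arborescences, and so it needs the connectivity to exceed the number of
failures.

For general graphs, the best bounds we know of are $O(f\log n)$ bits, by
carrying the failures in the packet \cite{FCP}, and $O(\log n)$ bits, by
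exploring the whole graph with Reingold's algorithm \cite{Reingold}. We
know of no earlier lower bound for undirected graphs with static failures
that grows with $f$. The directed case is different. Following van den
Akker and Foerster \cite{AF}, Kawashima, Kitamura and Izumi \cite{KKI}
proved that it requires $\Omega(f\log(n/f))$ bits for
$3\le f\le 3(n-1)/8$, and gave a nearly matching scheme. The
fault-tolerant compact routing of Dory and Parter \cite{DP} has better
stretch than Theorem~\ref{thm:compact} and tables that do not grow with the
degree, but its header has $\widetilde O(f^3)$ bits, where the tilde hides
powers of $\log n$.

Several of our ingredients come from elsewhere. Recognizing cuts by their
parity against cycles is the idea of Pritchard and Thurimella \cite{PT}.
It was applied to failures in \cite{DP}, and with low-congestion cycle
bases by Long, Pettie and Saranurak \cite{LPS}. Those works use cycles to
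compute labels, whereas our packets walk along them. Marx, O'Sullivan and
Razgon \cite{MOR} bounded the treewidth of the graphs in
Theorem~\ref{thm:basis}. Their bound is exponential in $k$, so we use a
different decomposition, followed by a theorem of Geniet and Giocanti
\cite{GG}. Our degree bound for vertex failures parallels that of Baswana,
Choudhary and Roy \cite{BCR}. Trapping a finite automaton through the
periodicity of its walk is classical for graphs with anonymous vertices
\cite{Rollik,FIPPP}. The difficulty in Theorem~\ref{thm:lower} is that
every router may run a different rule, and only a few links may fail.

\section{Preliminaries}

Networks are connected, simple and undirected. Auxiliary graphs may have
parallel edges and loops. Logarithms are to base $2$. A link is \emph{dead}
if it has failed or one of its ends has.

For $S\subseteq V(H)$, the \emph{cut} $\delta_H(S)$ is the set of edges with
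exactly one end in $S$. The \emph{cycle space} of $H$ consists of the edge
sets with all degrees even, added modulo $2$. An edge set is a cut if and
only if it meets every cycle in an even number of edges. The
\emph{congestion} of a family of cycles is the largest number of them
through one edge.

In a tree decomposition, an \emph{adhesion set} is the intersection of two
adjacent bags. The \emph{torso} of a bag is the graph it induces, with each
of its adhesion sets made a clique. We use the following four results.

\begin{theorem}[\cite{Knauer,LPS}]\label{thm:log}
Every $n$-vertex graph has basis number $O(\log n)$.
\end{theorem}

\begin{theorem}[{\cite[Section 1.1]{GG}, using \cite{MMY}}]\label{thm:glue}
Let $\mathcal G$ be a class of graphs, closed under subgraphs, whose members
have basis number at most $b$. If $H$ has a tree decomposition with
adhesion sets of size at most $k$ and all torsos in $\mathcal G$, then
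$\bn(H)=O((b+k\log^2k)k^4)$.
\end{theorem}

\begin{theorem}[\cite{Cygan}]\label{thm:unbreakable}
For every $k\ge1$, every connected graph $H$ has a tree decomposition with
adhesion sets of size at most $k$ in which every bag $X$ has the following
property. If $A\cup B=V(H)$, $|A\cap B|\le k$, and no edge joins
$A\setminus B$ to $B\setminus A$, then $|A\cap X|\le k$ or $|B\cap X|\le k$.
\end{theorem}

An \emph{$x$--$y$ separator} is a vertex set $Z$, containing neither $x$ nor
$y$, that meets every $x$--$y$ path. Write $R(Z)$ for the set of vertices
reachable from $x$ after $Z$ is deleted.

\begin{theorem}[Important separators \cite{Marx,CLL}]\label{thm:important}
For any $x,y$ and $p$ there is a family of at most $4^p$ $x$--$y$
separators, each of size at most $p$, such that for every $x$--$y$
separator $Z$ of size at most $p$, some member $Z^*$ has
$R(Z)\subseteq R(Z^*)$.
\end{theorem}

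\section{Splicing cycles}\label{sec:splice}

Let $\CC$ be a family of cycles of congestion at most $b$ that generates
the cycle space of a connected graph $H$, and let $D$ be the set of dead
edges of $H$. Call a vertex \emph{damaged} if it is an end of a dead edge.
If a cycle of $\CC$ meets $D$, deleting its dead edges leaves one or more
paths, possibly single vertices. We call them \emph{arcs}. Both ends of an
arc are damaged.

The \emph{splice graph} $\Gamma$ has the damaged vertices as its nodes, and
one edge for each arc, joining the ends of the arc. An arc with a single
vertex gives a loop. The edge ends, or \emph{ports}, at a node $u$
correspond to the pairs $(e,C)$ where $e$ is a dead edge at $u$ and
$e\in C\in\CC$. So $\Gamma$ has at most $2b|D|$ ports, however large $H$ is.
It nevertheless detects the cuts of $H$.

\begin{lemma}\label{lem:cut}
Let $\KK$ be the node set of a component of $\Gamma$. The set $D_\KK$ of
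dead edges with exactly one end in $\KK$ is a cut of $H$.
\end{lemma}

\begin{proof}
Go round a cycle of $\CC$ that meets $D$, and note at each end of each arc
whether it lies in $\KK$. The answer is the same at the two ends of an arc,
and it changes across a dead edge exactly when that edge is in $D_\KK$. So
every member of $\CC$ meets $D_\KK$ evenly. Since $\CC$ generates the cycle
space, so does every cycle of $H$.
\end{proof}

\paragraph{Moving in the splice graph.}
Number the cycles through each edge with distinct numbers from
$\{1,\dots,b\}$. A cycle may get different numbers on different edges. For
each incident edge $e$ and each cycle $C$ through $e$, a vertex stores the
other edge of $C$ at that vertex and the number of $C$ on it. A packet that
carries only its current number, of $O(\log b)$ bits, can then follow a
cycle in either direction.

A damaged vertex knows its dead edges, so it can list its ports in a fixed
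order. To leave through the port $(e,C)$, the packet follows $C$ away from
$e$ until the next edge $e'$ of $C$ is dead. It has then entered a node of
$\Gamma$ through the port $(e',C)$. Loops are handled inside the router.
Thus a packet can act as an agent in $\Gamma$ that sees the degree of its
node and its port of entry, at a cost of $O(\log b)$ bits beyond the memory
of the agent.

\paragraph{Exploration sequences.}
Consider a connected multigraph in which the ports at each node $u$ are
numbered $0,\dots,d(u)-1$. Integers $x_1,\dots,x_L$ define a walk from any
node and initial entry port: at step $i$, an agent that entered $u$ by port
$p$ leaves by port $p+x_i \bmod d(u)$. The walk can be retraced, because
$p$ can be recovered from the exit port and $x_i$. These sequences were
introduced by Kouck\'y \cite{Koucky}, and the next lemma is the standard
argument of \cite{AKLLR}.

\begin{lemma}\label{lem:uxs}
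For every $N\ge2$ there is a sequence of length $O(N^3\log N)$ whose walk
visits all nodes of every connected multigraph with at most $N$ ports,
from every start.
\end{lemma}

\begin{proof}
Choose the $x_i$ independently and uniformly modulo $N!$. The walk is then
a simple random walk, with expected cover time at most $N^2$. So each block
of $2N^2$ steps covers the graph with probability at least $1/2$, whatever
happened before. There are $N^{O(N)}$ choices of a graph with numbered
ports and a start, and a union bound shows that $O(N\log N)$ blocks
suffice.
\end{proof}

We fix one such sequence for each $N$. It does not depend on the network,
so it is part of the forwarding program and not of the tables. Reingold's
theorem \cite{Reingold} gives explicit sequences of polynomial length,
which would serve equally well.

The following consequence is needed only in Section~\ref{sec:compact}.

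\begin{lemma}\label{lem:leader}
Suppose the nodes of a connected multigraph with at most $N\ge2$ ports have
distinct $\ell$-bit names, and an agent can read any bit of the name of its
current node. Without knowing $N$, the agent can walk to the node with the
smallest name and stop there, using $O(\log(N\ell))$ bits of memory and
$(N\ell)^{O(1)}$ moves.
\end{lemma}

\begin{proof}
If the start has no ports there is nothing to do. For $N'=2,4,8,\dots$ in
turn, let $w_0,\dots,w_L$ be the nodes on the walk given by the sequence
for $N'$, beginning at the start with entry port $0$. Using a counter, the
agent can go to any $w_i$, make a side trip through any port of $w_i$, and
return to the start. So it can compare the names of two nodes specified in
this way, by fetching one bit of each at a time.

The agent tests whether every neighbor of every $w_i$ equals some $w_j$.
This holds exactly when the walk has visited all nodes, and hence for some
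$N'\le2N$. It then finds by pairwise comparisons an index $i$ for which
$w_i$ has the smallest name, and walks to $w_i$. It stores a constant
number of indices, ports and bit positions.
\end{proof}

\section{Header size in arbitrary graphs: positive result}

The basis number of a graph can be of order $\log n$, so splicing the
cycles of $G$ itself would leave a dependence on $n$. We first discard
every link that is not needed to connect $s$ to $t$. Theorem~\ref{thm:basis}
applies to what remains.

\begin{proof}[Proof (of Theorem~\ref{thm:basis}).]
Take the tree decomposition of Theorem~\ref{thm:unbreakable}, and let $X$
be a bag. We show that
\begin{equation}\label{eq:bag}
|X|\le 2+4k\cdot4^{2k}.
\end{equation}
Let $v\in X\setminus\{s,t\}$, and let $Z$ be a minimal $s$--$t$ separator of
size at most $k$ that contains $v$. Let $S$ and $S'$ be the components of
$H-Z$ containing $s$ and $t$. By minimality, $v$ has a neighbor in each.
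The property of $X$, applied to $A=S\cup Z$ and $B=V(H)\setminus S$, gives
$|S\cap X|\le k$ or $|S'\cap X|\le k$. By symmetry it suffices to show that
the first alternative holds for at most $2k\cdot4^{2k}$ vertices $v$.

Add to $H$ a new vertex $y$ and, for each $w\in X$, a new vertex $w'$
adjacent to $w$ and $y$. Apply Theorem~\ref{thm:important} to $s$, $y$ and
$p=2k$. The resulting family does not depend on $v$. If $|S\cap X|\le k$,
then
\[
Z_1=Z\cup\{w' : w\in S\cap X\}
\]
is an $s$--$y$ separator of size at most $2k$ with $R(Z_1)=S$. So some member
$Z^*$ of the family has $S\subseteq R(Z^*)$. Since $v$ has a neighbor in
$S$, either $v\in Z^*$ or $v\in R(Z^*)$. In the latter case $v'\in Z^*$,
because $v'$ is adjacent to both $v$ and $y$. Thus one of $v,v'$ lies in the
union of the family, which has at most $2k\cdot4^{2k}$ elements. This
proves \eqref{eq:bag}.

The graphs with at most $2+4k\cdot4^{2k}$ vertices form a class that is
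closed under subgraphs and contains all the torsos. By
Theorem~\ref{thm:log} its members have basis number $O(k)$.
Theorem~\ref{thm:glue} now gives $\bn(H)=O(k^5\log^2k)$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:upper}).]
Fix distinct vertices $s,t$, and put $k=f+1$. Call a failure set
\emph{allowed} if it consists of at most $f$ links (for the first
statement) or at most $f$ links and vertices (for the second). Let $H$ be a
minimal subgraph of $G$ such that, for every allowed $F$, if $s$ and $t$ are
connected in $G-F$ then they are connected in $H-F$. By minimality, for
every edge $e$ of $H$ there is an allowed set $F_e$ such that $H-F_e$ has
an $s$--$t$ path and all such paths use $e$. In particular $H$ is connected.

Let $H'$ be obtained from $H$ by subdividing every edge once. Regard $F_e$
as a set of vertices of $H'$, by replacing each link of $H$ with its
midpoint and ignoring elements outside $H$. Every vertex $v\ne s,t$ of $H'$
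is the midpoint or an end of some edge $e$. Then $F_e\cup\{v\}$ separates
$s$ from $t$ in $H'$ and $F_e$ does not, so $v$ lies in a minimal separator
of size at most $k$. Subdivision does not change the basis number. By
Theorem~\ref{thm:basis}, the cycle space of $H$ is generated by a family
$\CC$ of congestion $b=O(f^5\log^2 k)$.

Add to $H$ an imaginary edge $e_0$ from $s$ to $t$, which is always
regarded as dead. Add to $\CC$ a cycle formed by $e_0$ and an $s$--$t$ path
of $H$. The enlarged family generates the cycle space of $H+e_0$ and has
congestion at most $b+1$.

Now let $F$ be allowed, with $s$ and $t$ connected in $G-F$, and hence in
$H-F$. Let $D$ be the set of dead edges of $H+e_0$. Both $s$ and $t$ are
nodes of the splice graph. If the component $\KK$ of $s$ did not contain
$t$, then by Lemma~\ref{lem:cut} the set $D_\KK$ would be a cut of $H+e_0$
that contains $e_0$ and consists of dead edges. It would separate $s$ from
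$t$ in $H-F$, which is impossible. So $t\in\KK$.

The packet starts at $s$ and follows the sequence of Lemma~\ref{lem:uxs} in
the splice graph, with $N=2(b+1)d$, where $d$ is an upper bound on $|D|$.
It therefore reaches $t$. Its header holds a position in the sequence and a
cycle number, which take $O(\log(bd))$ bits. For link failures $d=f+1$, and
this is $O(\log f)$.

For vertex failures we bound the degrees of $H$. Let $e$ be an edge at $v$,
with midpoint $m$. Deleting $Z=F_e\cup\{m\}$ from $H'$ leaves one end of $e$
in the component of $s$ and the other in that of $t$. Suppose $v$ is in the
component of $t$. Then $Z$ is an $s$--$v$ separator of size at most $k$,
and $m$ is adjacent both to $R(Z)$ and to $v$. Hence $m$ belongs to every
$s$--$v$ separator $Z^*$ with $R(Z)\subseteq R(Z^*)$. By
Theorem~\ref{thm:important} this can happen for at most $k4^k$ edges at
$v$. The other case is symmetric, so $\deg_H(v)\le2k4^k$. We may therefore
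take $d=2fk4^k+1$, and the header has $O(f)$ bits.
\end{proof}

\section{Header size in arbitrary graphs: negative result}

We build a graph that offers exponentially many ways to lay out a hexagonal
grid on a torus. Among them is one on which the routers all behave alike,
and binary trees let us select it with few failures. On such a grid the
packet drifts along a few lines and misses most of the vertices.

\begin{proof}[Proof (of Theorem~\ref{thm:lower}).]
Let $K=2^h\ge2$ be the number of header values, and put
\[
L=20K^2,\qquad q=L^2,\qquad r=(3K+1)^{12K}.
\]
Let $N$ be the least power of two above $(4r)^q$. Then
$\log N=O(K^5\log K)$.

\emph{The graph.} Take two sets $A$ and $B$ of $N$ \emph{centers} each. For
each center $c$ and $i\in\{1,2,3\}$, take a complete binary tree $T_{c,i}$
with $N$ leaves, indexed by the centers of the other set, and join its root
to $c$. For $a\in A$, $b\in B$ and each $i$, join leaf $b$ of $T_{a,i}$ to
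leaf $a$ of $T_{b,i}$. This gives a path $W_i(a,b)$ from $a$ to $b$ through
the two trees, which we call a \emph{wire}. To \emph{isolate} a wire is to
fail the $2\log N$ tree edges that branch off it. Finally, let $s$ be the
root of another complete binary tree whose $N$ leaves are matched to the
centers of $A$, and join $t$ to every center of $B$. Each center thus has
three edges into its own trees and one \emph{outer} edge.

\emph{Making the routers alike.} Fix any scheme with $h$ header bits.
Color each pair $(a,b)\in A\times B$ by the following data.
\begin{itemize}
\item The rules of $a$ and of $b$ when only their outer edges are dead.
Each rule takes an incoming index $i$ and a header to an outgoing index
and a header, or drops the packet.
\item For each $i$, each end of $W_i(a,b)$ and each header, the fate of a
packet sent into the isolated wire from that end: the end at which it
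first comes out and its header then, or the fact that it never comes out.
\end{itemize}
There are at most $(3K+1)^{6K}(2K+1)^{6K}\le r$ colors, so some color
appears on $N^2/r$ pairs or more. By the K\H{o}v\'ari--S\'os--Tur\'an theorem
\cite{KST}, a subgraph of $K_{N,N}$ with no $K_{q,q}$ has at most
$2N^{2-1/q}+qN<N^2/r$ edges. So there are $q$ centers in $A$ and $q$ in $B$
such that all pairs between them have the same color. Name them $a_x$ and
$b_x$, for $x\in\ZZ_L^2$.

\emph{The failures.} Let $z_1=(0,0)$, $z_2=(1,0)$ and $z_3=(0,1)$. Isolate
the $3q$ wires $W_i(a_x,b_{x+z_i})$. They lie in different trees, and they
join the chosen centers into a connected graph. Fail the $\log N$ edges that
branch off the path from $s$ to $a_0$ in the tree of $s$. Also fail the
outer edges of all chosen centers except $a_0$. The number of failures is
$O(q\log N)=O(K^{10})$.

\emph{The walk.} A \emph{departure} consists of a chosen center, an index
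$i$, and the header with which the packet leaves that center along its
$i$th wire. Its \emph{type} records $i$, the header, and whether the center
is in $A$ or $B$. There are $6K$ types. Pretend for a moment that $a_0$
follows the same rule as the other $a_x$. Then each departure has at most
one successor, and the successor map commutes with the translations of
$\ZZ_L^2$. In any infinite orbit, departures $j$ and $l$ have the same type
for some $0\le j<l\le6K$. From then on each block of $l-j$ departures is a
translate of the previous block by one fixed element of $\ZZ_L^2$, so the
orbit repeats after $L$ blocks. Hence an orbit, finite or infinite,
contains at most $6KL$ distinct departures.

The real packet follows such an orbit from each departure at $a_0$ until it
next comes to $a_0$. There are only $3K$ possible departures at $a_0$. So
the packet makes at most $18K^2L$ distinct departures, and it visits at most
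$18K^2L+1<L^2$ centers. Some $b_x$ is never visited.

Restore the edge from this $b_x$ to $t$. Now $s$ and $t$ are connected. Only
$b_x$ and $t$ can see the change, so the packet takes the same walk as
before and is not delivered. Thus $O(2^{10h})$ failures defeat every scheme
with $h$ bits on this graph, which gives the first statement. The graph has
$n=O(N^2)$ vertices, so $\log\log n=O(h)$, which gives the second.
\end{proof}

\section{Small tables and short routes}\label{sec:compact}

To keep routes short we need the cycles to be short. The next lemma
combines the deletion process of Freedman and Hastings \cite{FH} with the
grouping of edge ends along a tree used by Parter and Yogev \cite{PY}. We
have not tried to optimize it.

\begin{lemma}\label{lem:short}
Let $T$ be a spanning tree of a simple graph $H$ with at most $n$ vertices.
The cycle space of $H$ is generated by a family of cycles of congestion
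$O(\log^3n)$, each of which lies in a union of $O(\log n)$ non-tree edges
and $O(\log n)$ paths of $T$.
\end{lemma}

\begin{proof}
Let $m=|E(H)|$ and $g=2\lceil\log m\rceil+2$. We maintain a set $A$, at
first that of all non-tree edges. An edge of $A$ that has been used $j$
times has weight $(1+1/g)^j$.

A phase begins with $a=|A|\ge2$. List the $2a$ ends of these edges in the
order in which an Euler tour of $T$ first visits them, and cut the list into
$q=\lceil a/4\rceil$ groups of at most eight. Each group spans a stretch of
the tour, and an edge of $T$ lies in at most two of these stretches. Regard
$A$ as a multigraph on the groups.

As long as $|A|\ge2q$, this multigraph has a subgraph of minimum degree
three, and so a cycle of at most $g$ edges, possibly a loop or two parallel
edges. \emph{Use} the edges of this cycle: in each group on it, join the two
edge ends by their path in $T$, and add everything modulo $2$. The result
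is an element of the cycle space whose non-tree edges are exactly the edges
used. Split it into edge-disjoint cycles and put them in the family. Then
delete from $A$ the used edge that had the largest weight.

The phase ends with $|A|\le2q-1\le3a/4$, so there are $O(\log n)$ phases. If
one edge is left at the end, add its fundamental cycle. Each non-tree edge
is now associated with an element of the cycle space that contains it and
no edge deleted earlier. These elements are independent, so they form a
basis.

In each step, the weight gained by the at most $g-1$ surviving used edges
is less than the weight deleted. So the total weight of $A$ never exceeds
$m$, and each non-tree edge is used $O(g\log m)=O(\log^2n)$ times. A tree
edge is involved only when an edge with an end in one of two groups is
used, and so $O(\log^2n)$ times in each phase.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:compact}).]
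\emph{Tables.} We use the tree covers of Awerbuch and Peleg \cite{AP}. For
every $R$ there is a family of rooted subtrees of $G$, each of radius
$O(R\log n)$, such that each vertex lies in $O(\log n)$ of them and, for
each $t$, one of them contains every vertex within distance $R$ of $t$. We
call it the \emph{home tree} of $t$ at scale $R$. Take such a family for
each power of two $R$ from $1$ up to some $R_{\max}=n^{O(1)}$ that exceeds
the length of every path in $G$.

For a tree $T$ at scale $R$, let $H$ consist of $T$ and all edges of length
at most $R$ between its vertices, and apply Lemma~\ref{lem:short}. Every
resulting cycle, and every path of $T$, has length at most $\lambda R$ for
some fixed $\lambda=O(\log^2n)$ with $\lambda\ge1$. For each of the
$O(\log^2n)$ trees that contain it, a vertex stores the name of the tree,
the cycle tables of Section~\ref{sec:splice}, its depth, its parent, and the
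depth-first intervals of itself and its children. The address of $t$ gives,
for each scale, its home tree and its depth-first number there. These
tables and addresses have the stated sizes.

\emph{One stage.} Let $T$ be the home tree of $t$ at scale $R$, with graph
$H$. Give $v\in T$ the key $(0,-\mathrm{depth}(v))$ if $v$ is $t$ or an
ancestor of $t$, and $(1,\mathrm{depth}(v))$ otherwise, with depth counted
in edges. Keys decrease strictly, in lexicographic order, along the tree
path from any vertex to $t$. The \emph{name} of $v$ is its key followed by
its identifier, written as an $O(\log n)$-bit string in an order-preserving
way. A vertex can compute its name, and its next tree edge towards $t$,
from its table and the address.

If the packet is not at a vertex of $T$, the stage fails at once. Otherwise
it repeats the following steps, stopping if it ever comes to $t$.
\begin{enumerate}
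\item Follow $T$ towards $t$ until the next edge is dead.
\item Using Lemma~\ref{lem:leader}, go to the node $u$ with the smallest
name in the current component $\KK$ of the splice graph of $H$.
\item If the next tree edge from $u$ towards $t$ is dead, the stage fails.
\end{enumerate}
The successive nodes $u$ are damaged and have strictly decreasing names, so
there are at most $2f+1$ rounds. Count each execution of step 1, and each
traversal of an arc, as one \emph{move}. The splice graph has
$O(f\log^3n)$ ports, so a stage makes at most $Q=(f\log n)^{O(1)}$ moves and
needs $O(\log f+\log\log n)$ bits. Each move follows a simple path of length
at most $\lambda R$.

We claim that a stage succeeds if it starts within distance $R$ of $t$ in
$G-F$. A shortest such path lies in $H$. The packet uses only live edges of
$H$, so it stays connected to $t$ in $H-F$. Suppose the stage fails at $u$.
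All later vertices on the tree path from $u$ to $t$ have smaller names than
$u$, so they are not in $\KK$. The first edge of this path is therefore in
$D_\KK$, and no other edge of it is. By Lemma~\ref{lem:cut}, $D_\KK$ is a
cut of $H$. The path crosses it once, so it separates $u$ from $t$. As it
consists of dead edges, this is a contradiction.

\emph{Choosing the scales.} The first stage has scale $1$. The packet counts
its moves. If a stage at scale $R$ fails after $M$ moves, let $R'$ be the
least power of two that is at least $4(M+1)\lambda R$. The next stage starts
where the packet now is, at scale $\min(R',R_{\max})$. A stage at scale
$R_{\max}$ succeeds by the claim. By induction, the total length walked
before the next stage is at most
\[
R/2+M\lambda R\le R'/2 .
\]
Let $d=\dist_{G-F}(s,t)$. A stage at a scale $R$ with $2d\le R<R_{\max}$
starts within distance $d+R/2\le R$ of $t$, and so it succeeds. Hence every
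failed stage has $R<2d$, and every scale used is $O(Q\lambda d)$. There are
$O(\log n)$ stages, each of at most $Q$ moves. So the route has length
$(f\log n)^{O(1)}d$ and crosses each link $O(Q\log n)$ times. The scale and
the move counter add $O(\log\log n+\log Q)$ bits to the header.
\end{proof}

\section{Discussion}

The header needed to match the reliability of an undirected network is
governed by the number of failures alone, and it is logarithmic in that
number. The contrast with directed networks comes from two facts. Cuts are
orthogonal to cycles, which confines the search to a graph of size
polynomial in $f$. And an arc can be walked backwards, which lets a counter
stand in for a list of failures.

Three questions remain. First, our bound $O(\log f)$ uses the source of the
packet. Without it, or with small tables, we have only
$O(\log f+\log\log n)$, and we do not know whether the second term can be
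removed. Second, for vertex failures there is a gap between $\Omega(\log f)$
and $O(f)$. Third, when any number of links may fail, the header size lies
between $\Omega(\log\log n)$ and $O(\log n)$. Our results also do not settle
the conjecture of \cite{Chiesa} that a $k$-edge-connected graph can survive
$k-1$ failures with no header at all.

Finally, the exponents in Theorem~\ref{thm:compact} are large. The stretch
must be at least linear in $f$ \cite{DP}, and it would be interesting to
know how close to this a packet with a logarithmic header can come.

\end{document}
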